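\documentclass[11pt]{article}

\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}

\newtheorem{Lem}{Lemma}[section]
\newtheorem{Thm}[Lem]{Theorem}
\newtheorem{Pro}[Lem]{Proposition}
\newtheorem{Claim}[Lem]{Claim}
\newtheorem{Def}[Lem]{Definition}

\title{A short proof of the delay-dependent stability of cluster periodic orbits of degrade-and-fire oscillators with common activator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In populations of degrade-and-fire oscillators that share an activator, an arbitrarily small feedback delay is enough to hold clusters together. Fernandez and Tanzi proved that a cluster periodic orbit which is stable inside its own synchrony subspace is 1/ unstable in large populations when there is no delay, and 2/ stable for every population size when the delay is small and positive. We give a short, self-contained proof of this theorem. As long as the clusters are narrower than the delay, the dynamics is given by one explicit smooth map, whose derivative at the orbit is block triangular. The required signs all come from one convexity inequality. The proof needs fewer assumptions on the parameters, allows all clusters to be perturbed at once, and gives an explicit population threshold for instability. It also recovers the results on the fully synchronized orbit, with an explicit range of delays.
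\end{abstract}

\section{Introduction}
Bacteria that carry a synthetic gene oscillator can be made to oscillate in unison by quorum sensing \cite{DMTH10}. In each cell, brief bursts of production of a repressor alternate with long phases of degradation. The {\sl degrade-and-fire} (DF) models idealize this cycle as a linear decay followed by an instantaneous reset \cite{MBHT09,FT11}. In the model of Mather, Hasty and Tsimring \cite{MHT14}, the reset value depends, with some delay, on an activator common to all cells, and this delay was observed to promote synchrony.

Fernandez and Tanzi \cite{FT24} made this observation rigorous. Their main result (Theorem 4.4 there) concerns any periodic orbit made of clusters which, without delay, is exponentially stable among trajectories with the same clusters. Without delay, each cluster of such an orbit can be broken by arbitrarily small perturbations when the population is large. With a small delay, the orbit persists and attracts the nearby trajectories in which a cluster has been smeared. Their proof, the only one we know, confines the dynamics to an attracting set on which the firing order is preserved, and establishes a Lipschitz estimate for the return map on a space of activator histories. It then compares a smeared trajectory with an unsmeared one at each return, by an induction in a weighted norm. The fully synchronized orbit (Proposition 3.1 there) is treated by separate computations.

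Our aim is to obtain both results by a simpler argument. If a cluster is narrower than the delay, then the reset values of all its members are decided before any of them fires. The firing of the whole cluster is therefore described by a single smooth formula, which ignores the order of the members. Stability can be read from a block triangular Jacobian matrix, and the attracting set, the Lipschitz estimate on histories and the comparison argument are no longer needed. In addition, the derivative of the activator is convex between firings. This gives quantitative signs, sharp enough to include the synchronized orbit as a special case.

Several ingredients come from \cite{FT24}: the reconstruction of the history by the backward flow, the continuation of firing maps inside the synchrony subspace, the equality of the activator values at firings, the role of the slope of the activator, and the perturbation used for instability. The splitting of a spectrum into inter-cluster and intra-cluster parts is classical for globally coupled oscillators \cite{O93,K03,LY12}. Synchronization by delay \cite{EPG95} and stability criteria based on the slope of a common input \cite{GHC96} are also well known for pulse-coupled neurons. What we add is the smooth extension of the firing maps to smeared clusters, together with the convexity argument.

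Section \ref{S-SYS} presents the model and these two tools. Section \ref{S-STAB} derives a stability criterion and an instability criterion, then the main result (Theorem \ref{MAIN}), and finally the application to full synchrony (Proposition \ref{SYNC}). No result of \cite{FT24} is used in the proofs.

\section{The dynamical system and two basic properties}\label{S-SYS}
\subsection{Definition of the model}
The repressor concentrations $\mathbf x=(x_1,\cdots,x_N)$ and the activator concentration $A$ obey
\begin{align}
&\dot x_i(t)=-1\ \text{ if } x_i(t)>0,\qquad x_i(t^+)=R+\nu A(t-\tau)\ \text{ if } x_i(t)=0,\label{EQX}\\
&\dot A(t)=m(t)-\beta A(t),\quad\text{where}\quad m(t)=\frac1N\sum_{i=1}^Nx_i(t).\label{EQA}
\end{align}
The resets in \eqref{EQX} are called {\bf firings}. The functions $x_i$ are left continuous, $A$ is continuous for $t\geq 0$, and \eqref{EQA} holds between firings. Our only standing assumptions are
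\[
0<\nu<\beta\quad\text{and}\quad 0\leq\tau<R.
\]
In particular, we do not need the condition $\nu<\frac{\beta}{1+\beta R}$ imposed in \cite{FT24}.

A {\bf state} is a point $z=(\mathbf x,A)\in\R^{N+1}$. The {\bf datum} at time $t$ consists of $\mathbf x(t)$ and the history $A(t+\cdot)|_{[-\tau,0]}$. Data are always non-negative, and all distances are taken in the supremum norm. The equations are linear between firings and every reset value is at least $R$, so each initial datum generates a unique trajectory for all $t\geq 0$.

\subsection{Cluster periodic orbits and their activator profile}
Fix a partition of $\{1,\cdots,N\}$ into {\bf clusters} $I_1,\cdots,I_K$. Let $E$ be the subspace of states with $x_i=x_j$ whenever $i$ and $j$ lie in the same cluster. A {\bf cluster periodic orbit} is a $T$-periodic trajectory whose groups of identical oscillators are exactly the $I_k$, and in which $I_1$ fires precisely at the multiples of $T$. These orbits correspond to the fixed points of the return map in \cite{FT24}.

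Along such an orbit, we write $v=m-\beta A$. This function is left continuous and equals $\dot A$ between firings.

\begin{Lem}\label{PROFILE}
(i) In every cluster periodic orbit, we have $1+\nu v>0$. Each cluster fires exactly once per period and is reset to the value $T$.

\noindent
(ii) Assume that $\tau=0$ or $K=1$. If $t<t+g$ are consecutive firing times of the orbit, then
\[
v(t^+)>\frac g2\qquad\text{and}\qquad v<0\ \text{ on }\ \left[t+\frac g2,\,t+g\right].
\]
\end{Lem}
\begin{proof}
{\em (i)} Let $u=1+\beta v$. Between firings, $\dot v=-u$ and hence $\dot u=-\beta u$. At firings, $u$ jumps upwards. Thus $u(t)=u(t+T)>e^{-\beta T}u(t)$, which gives $u>0$. Since $\nu<\beta$, it follows that $1+\nu v>0$.

Consequently, the map $t\mapsto t+R+\nu A(t-\tau)$, which sends a firing time of any oscillator to its next one, is increasing. It sends $0$ to $T$, so no oscillator fires twice in $[0,T)$. Each one fires at least once, because its concentration is periodic. The reset value, which is the time until the next firing, is then $T$.

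{\em (ii)} We have $A(t)=A(t+g)$. This is periodicity when $K=1$, and when $\tau=0$ it holds because $R+\nu A=T$ at every firing. Hence $v$ has zero mean on $(t,t+g]$, and $v(t^+)-v(t+g)=m(t^+)-m(t+g)=g$. On this interval $v$ is decreasing and strictly convex, since $\dot v=-u<0$ and $\ddot v=\beta u>0$. The mean of a strictly convex function lies strictly between its midpoint value and the average of its endpoint values (Hermite--Hadamard inequality). Therefore
\[
v\left(t+\frac g2\right)<0<\frac{v(t^+)+v(t+g)}2=v(t^+)-\frac g2,
\]
and both assertions follow.
\end{proof}

From now on, the clusters of an orbit are numbered so that $I_k$ fires at time $t_k$, with $0=t_1<\cdots<t_K<T$. We denote by $z_k$ the state at time $t_k$, and by $g_k$ the {\bf gap} between $t_k$ and the next firing time. Cluster indices are taken modulo $K$.

\subsection{Smooth firing maps}
Given a state $z=(\mathbf x,A)$, let $a_z:\R\to\R$ be the activator that we would observe if there were no resets, {\sl ie.}\ the solution of
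\[
\dot a_z(t)=\frac1N\sum_{i=1}^Nx_i-t-\beta a_z(t),\qquad a_z(0)=A.
\]
It is affine in $z$ and smooth in $(z,t)$. A datum with state $z$ is called {\bf free} if its history is $a_z|_{[-\tau,0]}$. In any trajectory, the datum at time $s\geq\tau$ is free when $[s-\tau,s)$ contains no firing.

Start from any datum, with state $z$, and fix $k$. Each $i\in I_k$ first fires at time $x_i$; let $r_i$ be its reset value. Put $r_i=0$ for $i\notin I_k$. Suppose that
\begin{equation}\label{SEP}
s=\min_{1\leq i\leq N}(x_i+r_i)\qquad\text{and}\qquad s>\tau+\max_{i\in I_k}x_i.
\end{equation}
Then these firings are the only ones in $[0,s)$, and they all occur before $s-\tau$. Each of them adds $r_i/N$ to $m$. By linearity of \eqref{EQA}, {\sl the datum at time $s$ is free, with state}
\begin{equation}\label{PHI}
\Phi(z,\mathbf r,s):=\left((x_i+r_i-s)_{i=1}^N\,,\ a_z(s)+\frac1N\sum_{i=1}^Nr_i\,\frac{1-e^{-\beta(s-x_i)}}{\beta}\right).
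\end{equation}

Now choose a {\bf leader} $\ell_k$ in each cluster $I_k$, and let $\Sigma_k\subset\R^{N+1}$ be the hyperplane $x_{\ell_k}=0$. We define the {\bf firing map} $H_k^\tau:\Sigma_k\to\Sigma_{k+1}$ by $H_k^\tau(z)=\Phi(z,\mathbf r,s)$, where
\begin{equation}\label{DEFH}
r_i=\left\{\begin{array}{cl}R+\nu a_z(x_i-\tau)&\text{if } i\in I_k\\ 0&\text{otherwise}\end{array}\right.
\qquad\text{and}\qquad s=x_{\ell_{k+1}}+r_{\ell_{k+1}}.
\end{equation}
This formula is smooth in $(z,\tau)$ on all of $\Sigma_k\times\R$, whether or not it describes the dynamics. The next statement says when it does.

\begin{Claim}\label{VALID}
Consider a free datum with state $z\in\Sigma_k$, and define $\mathbf r$ and $s$ by \eqref{DEFH}. If $x_i\leq\tau$ for all $i\in I_k$ and \eqref{SEP} holds, then the datum at time $s$ is free, with state $H_k^\tau(z)$.
\end{Claim}
\begin{proof}
For $i\in I_k$ we have $x_i-\tau\in[-\tau,0]$, so $r_i$ is the true reset value and \eqref{PHI} applies.
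\end{proof}

With the choice \eqref{DEFH}, the equality in \eqref{SEP} simply means that the repressor coordinates of $H_k^\tau(z)$ are non-negative. The firing maps preserve $E$, and we set
\[
G^\tau=H_K^\tau\circ\cdots\circ H_1^\tau:\Sigma_1\to\Sigma_1\qquad\text{and}\qquad F^\tau=G^\tau|_{E\cap\Sigma_1}.
\]
If all gaps of a cluster periodic orbit exceed $\tau$, then its data at the times $t_k$ are free, and
\begin{equation}\label{ONORBIT}
H_k^\tau(z_k)=z_{k+1}\ \text{ with }\ s=g_k,\qquad \dot a_{z_k}(-\tau)=v(t_k-\tau).
\end{equation}

\section{Stability analysis of cluster periodic orbits}\label{S-STAB}
\subsection{Notions of stability}
Given a cluster periodic orbit and an index $k$, consider an initial datum with $\min_ix_i=0$, close to the datum of the orbit at time $t_k$. Its {\bf $n$th return} is the datum at the first instant when some member of $I_k$ fires for the $(n+1)$th time. Let $d_n$ be the distance from this return to the datum of the orbit at time $t_k$. Thus $d_0$ is the size of the initial perturbation.

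\begin{Def}
(i) The orbit is {\bf exponentially stable} if there are $\epsilon_0,C>0$ and $\gamma\in(0,1)$ such that, for every $k$, the inequality $d_0<\epsilon_0$ implies $d_n\leq C\gamma^nd_0$ for all $n$.

\noindent
(ii) It is {\bf exponentially stable inside $E$} if this holds for $k=1$ and initial states in $E$.

\noindent
(iii) The cluster $I_k$ is {\bf unstable} if there is $\epsilon_0>0$ such that $\sup_nd_n\geq\epsilon_0$ for some arbitrarily small perturbations of the coordinates in $I_k$ alone.
\end{Def}

Property {\em (ii)} will be our hypothesis. It follows from the hypothesis in \cite[Definition 4.1]{FT24}, which is the case $C=1$. Property {\em (i)} will be our conclusion. It contains stability with respect to the smearing of any one cluster, which is the conclusion in \cite{FT24}.\footnote{In \cite{FT24}, returns are timed by a marked oscillator which starts at $0$. These instants are the same as ours unless that oscillator is overtaken at its first reset, because the proof of Lemma \ref{STABCRIT} shows that it stays first afterwards. Overtaking cannot occur for free data near the orbit, nor for histories with Lipschitz constant at most $1/\nu$, which covers the setting of \cite[Appendix A]{FT24}. Using the earliest firing allows us to admit all nearby histories.}

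We write $\rho$ for the spectral radius and use the following standard fact. If $p$ is a fixed point of a $C^1$ map $f$ in finite dimension, then $\rho(Df(p))<1$ iff there are $C>0$ and $\gamma\in(0,1)$ such that
\begin{equation}\label{LIN}
\|f^n(z)-p\|\leq C\gamma^n\|z-p\|\quad\text{for all $n$ and all $z$ in a neighbourhood of $p$}.
\end{equation}
(In one direction, use a norm for which $\|Df(p)\|<1$. In the other, let $z\to p$ to get $\|Df(p)^n\|\leq C\gamma^n$.)

\subsection{A criterion for stability when $\tau>0$}
\begin{Lem}\label{STABCRIT}
Let $\tau>0$. A cluster periodic orbit is exponentially stable if
\[
\rho(DF^\tau(z_1))<1,\quad\text{and}\quad v(t_k-\tau)<0\ \text{ and }\ g_k>\tau\ \text{ for all } k.
\]
\end{Lem}
\begin{proof}
{\sl Spectrum of $DG^\tau(z_1)$.} By the assumption and Lemma \ref{PROFILE} {\em (i)}, the numbers $\lambda_k=1+\nu v(t_k-\tau)$ lie in $(0,1)$. The map $H_k^\tau$ does not change the differences $x_i-x_j$ inside the clusters other than $I_k$. For $i,j\in I_k$, it replaces $x_i-x_j$ by
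\begin{equation}\label{DIFF}
x_i-x_j+\nu\big(a_z(x_i-\tau)-a_z(x_j-\tau)\big)=(\lambda_k+o(1))(x_i-x_j)\quad\text{as } z\to z_k,
\end{equation}
by the mean value theorem and \eqref{ONORBIT}. So for $i\neq j$ in $I_k$, the linear form $x_i-x_j$ is a left eigenvector of $DG^\tau(z_1)$ with eigenvalue $\lambda_k$. The common kernel of all these forms is $E\cap\Sigma_1$. Hence $DG^\tau(z_1)$ is block triangular, with one diagonal block equal to $DF^\tau(z_1)$ and the other a diagonal matrix with entries among the $\lambda_k$. Its spectral radius is less than $1$.

By \eqref{LIN} and the smoothness of the firing maps, there are $C>0$ and $\gamma\in(0,1)$ such that, for all $k$ and all $z\in\Sigma_k$ near $z_k$,
\begin{equation}\label{CONV}
\|H^\tau_{k+p-1}\circ\cdots\circ H^\tau_k(z)-z_{k+p}\|\leq C\gamma^p\|z-z_k\|,\quad\forall p\geq 1.
\end{equation}

\noindent
{\sl Free data.} Call a state {\sl sorted} if each leader has the smallest concentration in its cluster. Consider a free datum whose state $z\in\Sigma_k$ is sorted and close to $z_k$. Since $\lambda_k>0$, \eqref{DIFF} shows that $H_k^\tau(z)$ is sorted. Its repressor coordinates are then non-negative in $I_{k+1}$, whose leader is at $0$. They are positive in the other clusters, as they are in $z_{k+1}$. Moreover, $0<\tau<g_k$ implies $\max_{I_k}x_i\leq\tau$ and $s>\tau+\max_{I_k}x_i$ for $z$ near $z_k$. Claim \ref{VALID} therefore applies.

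By \eqref{CONV}, this step can be repeated indefinitely if $z$ is close enough to $z_k$, so the trajectory follows the firing maps forever. Since $a_z$ is affine in $z$, the histories also satisfy the bound in \eqref{CONV}, with a larger constant.
\medskip

\noindent
{\sl Arbitrary data.} Take any perturbation of the datum at time $t_k$, of small size $d_0<\tau$. For $i\in I_k$ we have $0\leq x_i\leq d_0$, so the true reset values are
\[
r_i=R+\nu A(x_i-\tau)=R+\nu a_{z_k}(x_i-\tau)+{\cal O}(d_0)=T+{\cal O}(d_0).
\]
Hence $s=\min_i(x_i+r_i)=g_k+{\cal O}(d_0)$ and \eqref{SEP} holds. The datum at time $s$ is thus free, with state $\Phi(z,\mathbf r,s)=z_{k+1}+{\cal O}(d_0)$. Relabel the oscillators inside each cluster so that this state is sorted; this changes neither the equations nor the orbit. The state then lies in $\Sigma_{k+1}$ and the previous case applies. The $n$th return is reached after $nK-1$ further steps, so $d_n={\cal O}(\gamma^{nK}d_0)$.
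\end{proof}

\subsection{A criterion for instability when $\tau=0$}
As in \cite{FT24}, we let one oscillator lag behind its cluster. Lemma \ref{PROFILE} turns the resulting condition into an explicit one.

\begin{Lem}\label{INSTABCRIT}
Let $\tau=0$. In a cluster periodic orbit, every cluster $I_k$ with $Ng_k\geq 2T$ is unstable.
\end{Lem}
\begin{proof}
Lemma \ref{PROFILE} gives $v(t_k)<0$ and $2c:=v(t_k^+)-T/N>0$. The jump of $v$ at $t_k$ is $|I_k|T/N$, so $|I_k|\geq 2$. Fix $j\in I_k$, and consider initial states $z$ near $z_k$ with $x_j=\delta>0$ and $x_i=0$ for the other $i\in I_k$.

During the time interval $(0,\delta)$ there is no firing, and all members of $I_k$ except $j$ have been reset. As $z\to z_k$, the derivative $\dot A=m-\beta A$ therefore tends to $v(t_k^+)-T/N=2c$, uniformly on this interval. Choose $\epsilon_0\in(0,R)$ such that $\dot A\geq c$ on $(0,\delta)$ whenever $\|z-z_k\|<\epsilon_0$.

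Oscillator $j$ fires for the second time at $\delta+R+\nu A(\delta)$, and the rest of $I_k$ does so at $R+\nu A(0)>\delta$. The first return is thus a state of the same form, with lag
\[
\delta+\nu\big(A(\delta)-A(0)\big)\geq(1+\nu c)\,\delta.
\]
The lag grows geometrically as long as the returns stay within $\epsilon_0$ of $z_k$. Hence they cannot all do so, however small $\delta$ is.
\end{proof}

\subsection{Delay-dependent stability in populations of arbitrary size}
Use one repressor concentration per cluster, together with $A$, as coordinates in $E$. Then the dynamics in $E$ and the restrictions of the firing maps to $E$ depend on the clusters only through the proportions $|I_k|/N$. In particular, a cluster periodic orbit with sizes $n_k$ is also one with sizes $qn_k$, for every $q\in\N$. The following statement contains Theorem 4.4 of \cite{FT24}.

\begin{Thm}\label{MAIN}
For $\tau=0$, let a cluster periodic orbit with sizes $n_1,\cdots,n_K$ be exponentially stable inside $E$. Consider it in the population with cluster sizes $qn_1,\cdots,qn_K$, where $q\in\N$.

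\noindent
(i) For $\tau=0$, all its clusters are unstable as soon as $q\sum_kn_k\geq 2T/\min_kg_k$.

\noindent
(ii) There is $\tau_0>0$, independent of $q$, such that the orbit has a continuation to all delays $\tau\in(0,\tau_0)$, and the continued orbit is exponentially stable for every $q\in\N$.
\end{Thm}
\begin{proof}
Assertion {\em (i)} follows from Lemma \ref{INSTABCRIT}. For {\em (ii)}, we work in $E$, where nothing depends on $q$.

Along the orbit we have $A(t)=A(t+T)>e^{-\beta T}A(t)$, so $A>0$. Hence, for $\tau=0$, all states in $E\cap\Sigma_k$ near $z_k$ are non-negative and satisfy the conditions of Claim \ref{VALID}. Near $z_1$, the map $F^0$ is thus the true return map, and the hypothesis gives $\rho(DF^0(z_1))<1$ by \eqref{LIN}.

By the Implicit Function Theorem, for small $\tau$ the map $F^\tau$ has a locally unique fixed point $z_1^\tau$, continuous in $\tau$, with $z_1^0=z_1$. Put $z_{k+1}^\tau=H_k^\tau(z_k^\tau)$, let $g_k^\tau$ be the corresponding value of $s$, and write $a_k^\tau=a_{z_k^\tau}$. Consider the following conditions, for all $k$:
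\begin{itemize}
\item[(a)] $g_k^\tau>\tau$, $\ \min_{[-\tau,0]}a_k^\tau>0$, and the repressor coordinates of $z_k^\tau$ outside $I_k$ are positive;
\item[(b)] $\rho(DF^\tau(z_1^\tau))<1$ and $\dot a_k^\tau(-\tau)<0$.
\end{itemize}
They hold for $\tau=0$, where the last one is the inequality $v(t_k)<0$ of Lemma \ref{PROFILE}. By continuity, they hold on some interval $[0,\tau_0)$.

Let $\tau\in(0,\tau_0)$. By (a) and Claim \ref{VALID}, the free datum with state $z_1^\tau$ generates a cluster periodic orbit, with states $z_k^\tau$ and gaps $g_k^\tau>\tau$. By (b) and \eqref{ONORBIT}, Lemma \ref{STABCRIT} applies to this orbit for every $q$.
\end{proof}

\subsection{Application to the synchronized periodic orbit}
Let $K=1$, so that $F^\tau$ acts on the single variable $A$. Set
\[
J(t)=\int_0^t\sigma e^{-\beta\sigma}d\sigma,\qquad \nu_\tau=\nu e^{\beta\tau}\qquad\text{and}\qquad R_\tau=R-\nu_\tau J(\tau).
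\]
For $z=(0,\cdots,0,A)$ we have $a_z(-t)=e^{\beta t}(A-J(t))$. The reset value is therefore $r=R_\tau+\nu_\tau A$, and solving \eqref{EQA} with $m(t)=r-t$ gives
\[
F^\tau(A)=Ae^{-\beta r}+J(r).
\]
The next statement contains Proposition 3.1 of \cite{FT24}, in which the range of stabilizing delays is not specified.

\begin{Pro}\label{SYNC}
Assume that $R_\tau>0$ and $\nu_\tau<\beta$. Then $F^\tau$ has a unique fixed point $A_{\rm FP}$ in $\R^+$, and it attracts all of $\R^+$. For every $N\geq 2$, the corresponding synchronized periodic orbit is unstable if $\tau=0$, and exponentially stable if $0<\tau\leq R/2$.
\end{Pro}
\begin{proof}
For $A\geq 0$, both $\nu_\tau r$ and $\beta\nu_\tau A$ lie in $[0,\beta r]$, and $r\geq R_\tau$. Hence
\[
|(F^\tau)'(A)|=|1+\nu_\tau r-\beta\nu_\tau A|\,e^{-\beta r}\leq(1+\beta r)e^{-\beta r}\leq(1+\beta R_\tau)e^{-\beta R_\tau}<1,
\]
so $F^\tau$ is a contraction of $\R^+$. If $A\geq J(\tau)$, then $r\geq R>\tau$ and $F^\tau(A)\geq J(\tau)$. It follows that $A_{\rm FP}\geq J(\tau)$. The associated free history is thus non-negative, and Claim \ref{VALID} yields a periodic orbit with $g_1=T\geq R$.

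If $\tau=0$, Lemma \ref{INSTABCRIT} applies for every $N\geq 2$. If $0<\tau\leq R/2$, then $v(-\tau)=v(T-\tau)<0$ by Lemma \ref{PROFILE} {\em (ii)}, and Lemma \ref{STABCRIT} applies.
\end{proof}

\section{Concluding remarks}
The proof shows why stability changes abruptly at $\tau=0$ although no eigenvalue crosses the unit circle. The map $G^\tau$ is smooth in $\tau$, and its fixed point is attracting even for $\tau=0$. However, Claim \ref{VALID} identifies this map with the dynamics only for clusters of width at most $\tau$, and that region collapses onto $E$ as the delay vanishes. In a wider cluster, the last members feel the firings of the first ones, which is the effect used in Lemma \ref{INSTABCRIT}. Accordingly, the neighbourhood of attraction that we obtain shrinks with $\tau$.

Finally, Lemma \ref{INSTABCRIT} does not use stability inside $E$. For the equi-distributed orbits of \cite{FT24}, with $K$ clusters of $q$ oscillators each, we have $g_k=T/K$ and $N=qK$. Without delay, their clusters are therefore unstable for every $K$ and every $q\geq 2$.

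\end{document}
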